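\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rmn}{\mathbb{R}^{m\times n}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Horizon limits of nonlocal gradients by averaging]
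{Local and fractional $\Gamma$-limits of nonlocal gradient energies:
A proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto, Kreisbeck and Sch\"onberger proved that quasiconvex integral functionals
of nonlocal gradients with horizon $\delta$ are equi-coercive, and that they
$\Gamma$-converge to a local functional as $\delta\to0$ and to a fractional one
as $\delta\to\infty$. We give an elementary proof of both theorems. The
classical divergence of the nonlocal gradient is a positive superposition of
differences between spherical means of a function and the function itself.
Together with the triangle inequality, this bounds the amount by which
averaging can lower an $L^p$-norm, and compactness uniformly in $\delta$
follows. The proof uses no Fourier analysis and no smoothness of the kernel.
\end{abstract}

\maketitle

\section{Introduction}

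A nonlocal model with a finite interaction range should be consistent with the
models expected when that range becomes very small or very large. For
variational problems this has two parts: the energies must converge, and
sequences of bounded energy must be compact. This paper concerns energies that
depend on nonlocal gradients, for which compactness is the harder part.

The nonlocal gradient of $u:\Rn\to\R^m$ with radial kernel $\rho$ is
\begin{equation}\label{eq:def}
D_\rho u(x)=\int_{\Rn}\frac{u(x+z)-u(x)}{|z|}\otimes\frac{z}{|z|}\,\rho(z)\,dz .
\end{equation}
The kernel $\rho^s=|\cdot|^{1-n-s}$ with $s\in(0,1)$ gives the Riesz fractional
gradient $D^s$ of \cite{ShS}. Compactly supported kernels, which are suited to
elasticity on bounded domains, were studied in \cite{BCM,BMS}. Given $\rho$
with support $\overline{B_1}$, one obtains kernels with horizon $\delta$ by
setting $\rho_\delta=c_\delta\rho(\cdot/\delta)$. The associated energies are
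\[
\Fcal_\delta(u)=\int_{\Omega_\delta}f(x,D_{\rho_\delta}u)\,dx,
\qquad \Omega_\delta=\Omega+B_\delta ,
\]
where $u$ vanishes outside a bounded Lipschitz domain $\Omega$, and $f$ has
$p$-growth and is quasiconvex at points of $\Omega$. The main result of Cueto,
Kreisbeck \& Sch\"onberger \cite{CKS} consists of the following two statements.
\medskip

\textbf{(i) Vanishing horizon} (\cite[Theorem~3.7]{CKS}, here
Theorem~\ref{th:zero}). For $c_\delta=\delta^{-n}$, the energies are
equi-coercive in $L^p$ and $\Gamma$-converge as $\delta\to0$ to
$\int_\Omega f(x,\nabla u)\,dx$ on $W^{1,p}_0(\Omega;\R^m)$.
\medskip

\textbf{(ii) Diverging horizon} (\cite[Theorem~4.10]{CKS}, here
Theorem~\ref{th:infty}). If $\rho_\delta$ is normalized to equal $1$ on the
unit sphere and converges pointwise as $\delta\to\infty$, then its limit is
$\rho^{s_\infty}$ for some $s_\infty\in(0,1)$. The energies are equi-coercive in
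$L^p$ and $\Gamma$-converge to $\int_{\Rn}f(x,D^{s_\infty}u)\,dx$ on
$H^{s_\infty,p}_0(\Omega;\R^m)$.
\medskip

In \cite{CKS}, compactness rests on results of Bellido, Mora-Corral \&
Sch\"onberger \cite{BMS}: two-sided bounds for the Fourier symbol of $D_\rho$,
bounds for its derivatives, and a Poincar\'e inequality for fixed horizon.
These are combined with the Mihlin--H\"ormander theorem and the compact
embedding of Bessel potential spaces. We replace all of this with one
inequality. For every probability measure $\mu$ supported in $\overline{B_r}$,
with $r$ in a bounded range,
\begin{equation}\label{eq:intro}
\norm{u}_{L^p}\le\norm{\mu*u}_{L^p}+Cr^\sigma\norm{D_\rho u}_{L^p},
\end{equation}
where $\sigma\in(0,1)$ measures the singularity of $\rho$, see
Proposition~\ref{prop:avg}. Its proof starts from the observation that the
monotonicity of $|z|^{n-2}\rho(z)$, which is among the hypotheses of
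\cite{CKS}, makes $\Div D_\rho u(x)$ an integral of $u(x+z)-u(x)$ against a
positive measure. The remaining ingredients are the triangle inequality and a
geometric series.

Two choices of $\mu$ in \eqref{eq:intro} suffice: a measure carried by two
points, and the density $Q_\rho$ for which $D_\rho u=\nabla(Q_\rho*u)$. They
lead to
\begin{equation}\label{eq:intro2}
\norm{u(\cdot+h)-u}_{L^p}\le C|h|^\sigma\norm{D_{\rho_\delta}u}_{L^p}
\end{equation}
with $C$ independent of $\delta$ in both regimes, so that the
Kolmogorov--Riesz theorem applies. We obtain (i) and (ii) in full, and the
smoothness hypothesis of \cite{CKS} turns out to be unnecessary. The only
results that we quote are the standard facts listed in
Section~\ref{sec:tools}.

The closest earlier work is of course \cite{CKS}. Our identification of the
$\Gamma$-limits follows its scheme, including the passage to classical
gradients that goes back to \cite{KS,CKS23}, and we give these arguments in
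full. They become shorter here because we work with test functions only and
treat the exterior of $\Omega$ with Fatou's lemma. Before \cite{CKS},
Mengesha \& Spector \cite{MeS} proved a localization theorem for convex scalar
energies without compactness, and Han, Mengesha \& Tian \cite{HMT} proved
uniform compactness for half-space gradients with $p=2$. Recent work quotes the
compactness result of \cite{CKS}, as in \cite{CuS}, or develops the multiplier
approach further, as in \cite{HKM}. We know of no earlier proof of (i) and (ii)
without Fourier multipliers.

Several devices below are borrowed from other settings. Estimates like
\eqref{eq:intro2} for a fixed fractional or truncated fractional kernel appear
in \cite[Proposition~3.14]{CoS}, \cite[Section~7]{BCM} and \cite{BCG}. The first
step towards \eqref{eq:intro} is a form of the classical dissipativity of
generators of convolution semigroups, see \cite{BF}. In the theory of nonlocal
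quadratic forms, convolution with a truncated kernel was used for compactness
by Jarohs \& Weth \cite{JW}, and iterated convolutions were used for Poincar\'e
inequalities by Felsinger, Kassmann \& Voigt \cite[Lemma~2.7]{FKV}. Comparing
the increments $h$ and $2h$ is Marchaud's idea \cite{Mar}. Maximum principles
for a different operator, the nonlocal divergence of $D_\rho$, are studied in
\cite{BGR}.

Section~\ref{sec:prelim} fixes the setting, proves \eqref{eq:intro} and
collects the arguments common to both limits. Sections~\ref{sec:zero}
and~\ref{sec:infty} treat $\delta\to0$ and $\delta\to\infty$. Each proceeds from
the convergence of the gradients to compactness and then to
$\Gamma$-convergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $p\in(1,\infty)$ and $\Omega\subset\Rn$ is a bounded Lipschitz
domain. Functions on $\Omega$ are extended by zero. We write $\norm{\cdot}_q$ for
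the norm of $L^q(\Rn)$, $B_r$ for the open ball of radius $r$ about the origin,
and $\Sph$ for the unit sphere with surface measure $d\theta$ (counting measure
if $n=1$). Differences are denoted by $\Delta_hu=u(\cdot+h)-u$.

A \emph{measure on $\Rn$} is always finite, non-negative, Borel and compactly
supported, and its mass is $|\mu|$. We identify densities with measures. We fix
a mollifier $\eta\in C_c^\infty(\Rn)$ with integral $1$ that is positive on $B_1$
and zero elsewhere, and set $\eta_r=r^{-n}\eta(\cdot/r)$.

Monotonicity is never meant strictly. A function $F$ is almost decreasing if
$F(r)\le CF(t)$ whenever $t\le r$, and almost increasing if $F(t)\le CF(r)$
whenever $t\le r$. A family $(\Fcal_\delta)_\delta$ is equi-coercive if
$\bigcup_\delta\{\Fcal_\delta\le t\}$ is relatively compact for every $t\in\R$.
The constants $c,C>0$ may change from line to line.

\subsection{Nonlocal gradients}
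A \emph{kernel} is a measurable radial function
$\rho=\overline\rho(|\cdot|)\ge0$ on $\Rn\setminus\{0\}$ with
$\rho\min\{1,|\cdot|^{-1}\}\in L^1(\Rn)$. Its \emph{profile} is
\[
g(r):=r^{n-2}\,\overline\rho(r),\qquad r>0 .
\]
For $\phi\in C_c^\infty(\Rn)$, we define $D_\rho\phi$ by \eqref{eq:def}.
Minkowski's inequality gives, for $q\in[1,\infty]$,
\begin{equation}\label{eq:mink}
\norm{D_\rho\phi}_q\le2\bigl(\norm{\phi}_q+\norm{\nabla\phi}_q\bigr)
\int_{\Rn}|\rho(z)|\min\{1,|z|^{-1}\}\,dz ,
\end{equation}
and the same bound holds for a difference of two kernels. In polar coordinates,
\begin{equation}\label{eq:polar}
D_\rho\phi(x)=\int_0^\infty g(r)\int_\Sph\phi(x+r\theta)\,\theta\,d\theta\,dr .
\end{equation}
By the divergence theorem, the inner integral equals
$r^{1-n}\int_{B_r}\nabla\phi(x+z)\,dz$. If $\supp\rho\subset\overline{B_\delta}$,
Fubini's theorem therefore yields the known identity
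(cf.~\cite[Proposition~2.6]{BMS})
\begin{equation}\label{eq:Q}
D_\rho\phi=Q_\rho*\nabla\phi=\nabla(Q_\rho*\phi),\qquad
Q_\rho(z):=\int_{|z|}^\infty r^{1-n}g(r)\,dr,
\end{equation}
where $Q_\rho\ge0$ is supported in $\overline{B_\delta}$ and
$\int Q_\rho\,dz=\frac1n\int\rho\,dz$. In particular, $D_\rho$ commutes with
derivatives, with translations and with convolution by measures.

We say that $u\in L^p(\Rn)$ has the weak nonlocal gradient
$D_\rho u\in L^p(\Rn;\Rn)$ if
\begin{equation}\label{eq:ibp}
\int_{\Rn}\phi\,D_\rho u\,dx=-\int_{\Rn}u\,D_\rho\phi\,dx
\qquad\text{for all }\phi\in C_c^\infty(\Rn).
\end{equation}
For $u\in C_c^\infty(\Rn)$ this agrees with \eqref{eq:def}, by Fubini's theorem
and the substitution $z\mapsto-z$. The functions with a weak nonlocal gradient
form the space $H^{\rho,p}(\Rn)$, normed by $\norm{u}_p+\norm{D_\rho u}_p$, and
$H^{\rho,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. For the
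kernel $\rho^s$ we write $D^s$ and $H^{s,p}(\Rn)$; this is the Bessel potential
space, see \cite{ShS}. The space $H^{s,p}_0(\Omega)$ consists of its elements
that vanish a.e.\ outside $\Omega$. Vector-valued functions are treated
componentwise.

The hypotheses on $\rho$ involve parameters $\eps,\nu>0$ and
$0<\sigma\le\gamma<1$. We keep their labels from \cite{CKS}.
\begin{itemize}
\item[(H0)] $\rho$ is a kernel with a positive lower bound on
$\overline{B_\eps}\setminus\{0\}$.
\item[(H1)] $g$ is decreasing on $(0,\infty)$, and $r^\nu g(r)$ is decreasing on
$(0,\eps)$.
\item[(H3)] $r^{1+\sigma}g(r)$ is almost decreasing on $(0,\eps)$.
\item[(H4)] $r^{1+\gamma}g(r)$ is almost increasing on $(0,\eps)$.
\end{itemize}
Hypothesis (H2) of \cite{CKS} asks that $g$ be smooth, with bounds on all its
derivatives. We do not assume it.

\subsection{An averaging inequality}\label{sec:avg}
For a measure $\mu$ on $\Rn$ and $\phi\in C_c^\infty(\Rn)$, consider the defect
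in Young's inequality,
\[
E(\mu,\phi):=|\mu|\,\norm{\phi}_p-\norm{\mu*\phi}_p\ \ge0 .
\]
It obeys two rules. First, for $K>0$,
\begin{equation}\label{eq:mono}
\mu\le K\mu'\quad\Longrightarrow\quad E(\mu,\phi)\le K\,E(\mu',\phi),
\end{equation}
because the splitting $K\mu'=\mu+(K\mu'-\mu)$ gives
$K\norm{\mu'*\phi}_p\le\norm{\mu*\phi}_p+(K|\mu'|-|\mu|)\norm{\phi}_p$. Second,
if $\mu$ and $\mu'$ are probability measures, then
\begin{equation}\label{eq:chain}
E(\mu,\phi)\le E(\mu*\mu',\phi)=E(\mu',\phi)+E(\mu,\mu'*\phi),
\end{equation}
by Young's inequality and the definition of $E$.

\begin{proposition}[Averaging inequality]\label{prop:avg}
Let $\rho$ be a compactly supported kernel whose profile $g$ is decreasing and
satisfies
\begin{equation}\label{eq:K}
-g'(r)\ge\kappa\,r^{-2-\sigma}\qquad\text{for a.e.\ }r\in(0,r_0)
\end{equation}
with some $\kappa,r_0>0$. For every $R>0$ there is a constant
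$C=C(n,\sigma,\kappa,r_0,R)$ such that
\[
\norm{\phi}_p\le\norm{\mu*\phi}_p+Cr^\sigma\norm{D_\rho\phi}_p
\]
for all $\phi\in C_c^\infty(\Rn)$, all $r\in(0,R]$ and all probability measures
$\mu$ supported in $\overline{B_r}$.
\end{proposition}

\begin{proof}
\textit{Step 1: A bound by the divergence.} We claim that
\begin{equation}\label{eq:step1}
E(\eta_r,\phi)\le Cr^{1+\sigma}\norm{\Div D_\rho\phi}_p
\qquad\text{for }0<r\le r_0 .
\end{equation}
Let $\lambda=-dg$ be the non-negative Lebesgue--Stieltjes measure on
$(0,\infty)$, so that $g(\tau)=\lambda((\tau,\infty))$ for all but countably
many $\tau$. Since $\lambda$ has infinite mass near $0$, we truncate it. For
$t\in(0,r)$, let $\tilde\rho_t$ be the kernel with profile
$\tau\mapsto\lambda((\max\{\tau,t\},\infty))$, and define a symmetric measure
$\mu_t$ on $\Rn$ by
\[
\int_{\Rn}\psi\,d\mu_t
=\int_{(t,\infty)}\int_\Sph\psi(\ell\theta)\,d\theta\,d\lambda(\ell).
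\]
By \eqref{eq:polar} and Fubini's theorem,
\begin{align*}
\Div D_{\tilde\rho_t}\phi(x)
&=\int_{(t,\infty)}\int_\Sph\int_0^\ell
  \nabla\phi(x+\tau\theta)\cdot\theta\,d\tau\,d\theta\,d\lambda(\ell)\\
&=\int_{(t,\infty)}\int_\Sph\bigl(\phi(x+\ell\theta)-\phi(x)\bigr)
  \,d\theta\,d\lambda(\ell)
 =\mu_t*\phi(x)-|\mu_t|\,\phi(x).
\end{align*}
The triangle inequality now gives
$E(\mu_t,\phi)\le\norm{\Div D_{\tilde\rho_t}\phi}_p$.

The absolutely continuous part of $\lambda$ has density $-g'$. Hence
\eqref{eq:K} implies
\[
\mu_t\ge\kappa|\cdot|^{-n-1-\sigma}\one_{B_{r_0}\setminus B_t}
\ge\frac{\kappa}{\norm{\eta}_\infty}\,r^{-1-\sigma}\,\eta_r\one_{B_t^c},
\]
and \eqref{eq:mono} yields
$E(\eta_r\one_{B_t^c},\phi)\le Cr^{1+\sigma}\norm{\Div D_{\tilde\rho_t}\phi}_p$.
As $t\to0$, we have $\eta_r\one_{B_t^c}\to\eta_r$ and $\tilde\rho_t\to\rho$ in
$L^1(\Rn)$ by monotone convergence. Applying \eqref{eq:mink} to the partial
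derivatives of $\phi$, we can pass to the limit and obtain \eqref{eq:step1}.
\smallskip

\textit{Step 2: Removing the divergence.} Let $0<r\le r_0$. Placing the
derivative on the mollifier shows that
\[
\norm{\Div D_\rho(\eta_{r/2}*\phi)}_p
\le\norm{\nabla\eta_{r/2}}_1\norm{D_\rho\phi}_p
\le Cr^{-1}\norm{D_\rho\phi}_p .
\]
Thus \eqref{eq:chain}, and \eqref{eq:step1} for the function $\eta_{r/2}*\phi$,
give
\[
E(\eta_r,\phi)\le E(\eta_{r/2},\phi)+E(\eta_r,\eta_{r/2}*\phi)
\le E(\eta_{r/2},\phi)+Cr^\sigma\norm{D_\rho\phi}_p .
\]
We iterate this over the radii $2^{-k}r$. Since $E(\eta_t,\phi)\to0$ as $t\to0$
and $\sum_k2^{-k\sigma}<\infty$,
\begin{equation}\label{eq:step2}
E(\eta_r,\phi)\le Cr^\sigma\norm{D_\rho\phi}_p\qquad\text{for }0<r\le r_0 .
\end{equation}

\textit{Step 3: General measures.} Let $r$ and $\mu$ be as in the statement, and
put $N=\lceil R/r_0\rceil$ and $t=r/N\le r_0$. The function $\mu*\eta_t$ is
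bounded by $\norm{\eta}_\infty t^{-n}$ and supported in $\overline{B_{(N+1)t}}$.
The convolution power $\eta^{*(N+2)}$ is continuous and positive on $B_{N+2}$,
so it has a positive minimum on $\overline{B_{N+1}}$. By scaling,
$\mu*\eta_t\le K\eta_t^{*(N+2)}$ with $K=K(n,N)$. The rules \eqref{eq:chain} and
\eqref{eq:mono} therefore give
\[
E(\mu,\phi)\le E(\mu*\eta_t,\phi)\le K\,E\bigl(\eta_t^{*(N+2)},\phi\bigr)
=K\sum_{k=0}^{N+1}E\bigl(\eta_t,\eta_t^{*k}*\phi\bigr),
\]
where $\eta_t^{*0}*\phi=\phi$. By \eqref{eq:step2}, each summand is at most
$Ct^\sigma\norm{\eta_t^{*k}*D_\rho\phi}_p\le Cr^\sigma\norm{D_\rho\phi}_p$.
\end{proof}

If $\mu$ has mass $\frac12$ at each of the points $0$ and $-h$, then
$\mu*\Delta_h\phi=\frac12\Delta_{2h}\phi$. Applying the proposition to
$\Delta_h\phi$ and using $\norm{D_\rho\Delta_h\phi}_p\le2\norm{D_\rho\phi}_p$, we
find, under the same assumptions and with the same dependence of the constant,
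\begin{equation}\label{eq:twopoint}
\norm{\Delta_h\phi}_p\le\tfrac12\norm{\Delta_{2h}\phi}_p
+C|h|^\sigma\norm{D_\rho\phi}_p\qquad\text{for }|h|\le R .
\end{equation}
Because $\sigma<1$, the first term on the right can be absorbed.

\begin{lemma}[Absorption]\label{le:absorb}
Let $\phi\in C_c^\infty(\Omega)$ and $K\ge0$ satisfy
$\norm{\Delta_h\phi}_p\le\frac12\norm{\Delta_{2h}\phi}_p+K|h|^\sigma$ for all
$|h|\le\diam\Omega$. Then
\[
\norm{\phi}_p+\sup_{h\ne0}|h|^{-\sigma}\norm{\Delta_h\phi}_p
\le C(\sigma,\Omega)\,K .
\]
\end{lemma}

\begin{proof}
Let $M$ denote the supremum and $R=\diam\Omega$. For $|h|\ge R$, the functions
$\phi$ and $\phi(\cdot+h)$ have disjoint supports, so
$\norm{\Delta_h\phi}_p=2^{1/p}\norm{\phi}_p$. Hence $\norm{\phi}_p\le R^\sigma M$,
and $M$ is also the supremum over $0<|h|\le R$. It is finite since
$\norm{\Delta_h\phi}_p\le|h|\norm{\nabla\phi}_p$. Dividing the assumption by
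$|h|^\sigma$ gives $M\le2^{\sigma-1}M+K$, that is, $M\le K/(1-2^{\sigma-1})$.
\end{proof}

\subsection{Variational tools}\label{sec:tools}
Let $D$ be either $\nabla$ or a nonlocal gradient whose kernel satisfies (H0),
and set
\[
X_D:=\{u\in L^p(\Rn;\R^m):Du\in L^p(\Rn;\Rmn),\ u=0\text{ a.e.\ in }\Omega^c\}.
\]
We use the following standard facts.
\begin{itemize}
\item[(F1)] $C_c^\infty(\Omega;\R^m)$ is dense in $X_D$ for the norm
$\norm{u}_p+\norm{Du}_p$, see \cite[Theorem~5.29]{AdF} and
\cite[Theorem~3.9\,(iii)]{BMS}. In particular,
$X_\nabla=W^{1,p}_0(\Omega;\R^m)$. The two theorems need this only for $\nabla$
and $D^s$.
\item[(F2)] A bounded subset of $L^p(\Rn;\R^m)$ is relatively compact if its
elements vanish outside $\Omega$ and $\norm{\Delta_hu}_p\to0$ uniformly on it as
$h\to0$ (Kolmogorov--Riesz, \cite[Theorem~4.26]{Bre}).
\item[(F3)] Let $U\subset\Rn$ be open and $f:U\times\Rmn\to\R$ a Carath\'eodory
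function with $-a(x)\le f(x,A)\le a(x)+C|A|^p$, where $a\in L^1(U)$. Then
$V\mapsto f(\cdot,V)$ is continuous from $L^p(U;\Rmn)$ to $L^1(U)$, by dominated
convergence.
\item[(F4)] If $f$ is as in (F3) with $U=\Omega$ and $f(x,\cdot)$ is quasiconvex
for a.e.\ $x$, then $v\mapsto\int_\Omega f(x,\nabla v)\,dx$ is sequentially
weakly lower semicontinuous on $W^{1,p}(\Omega;\R^m)$ (Acerbi \& Fusco
\cite{AcF}, applied to $f+a$).
\end{itemize}

\begin{lemma}[Passage to the limit]\label{le:limit}
Let $D_j$ be nonlocal gradients with compactly supported kernels such that
$D_j\phi\to D\phi$ in $L^q$ for all $\phi\in C_c^\infty(\Rn)$ and
$q\in(1,\infty)$.
\begin{itemize}
\item[$(i)$] If $u_j\in C_c^\infty(\Omega;\R^m)$, $u_j\to u$ in $L^p$ and
$\sup_j\norm{D_ju_j}_p<\infty$, then $u\in X_D$ and $D_ju_j\weakto Du$ in $L^p$.
Moreover, for $f$ as in \textup{(F4)},
\[
\liminf_{j\to\infty}\int_\Omega f(x,D_ju_j)\,dx\ge\int_\Omega f(x,Du)\,dx .
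\]
\item[$(ii)$] For each $u\in X_D$ there are $u_j\in C_c^\infty(\Omega;\R^m)$ with
$u_j\to u$ and $D_ju_j\to Du$ in $L^p$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Part $(i)$:} For $\phi\in C_c^\infty(\Rn)$, the identity \eqref{eq:ibp}
and the assumption with $q=p/(p-1)$ give
\[
\int_{\Rn}\phi\,D_ju_j\,dx=-\int_{\Rn}u_j\otimes D_j\phi\,dx
\longrightarrow-\int_{\Rn}u\otimes D\phi\,dx .
\]
So every weak limit point of the bounded sequence $(D_ju_j)_j$ is the weak
gradient $Du$, which proves the first claim. By \eqref{eq:Q}, we can write
$D_ju_j=\nabla v_j$ with smooth functions $v_j$, which we normalize to have mean
zero on a ball $B\supset\Omega$. By the classical Poincar\'e inequality,
$(v_j)_j$ is bounded in $W^{1,p}(B;\R^m)$. It thus converges weakly to the unique
$v$ with mean zero and $\nabla v=Du$ in $B$. Now apply (F4).
\smallskip

\textit{Part $(ii)$:} By (F1), there are $\phi_k\in C_c^\infty(\Omega;\R^m)$ with
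$\phi_k\to u$ and $D\phi_k\to Du$ in $L^p$. Choose $j_1<j_2<\cdots$ such that
$\norm{D_j\phi_k-D\phi_k}_p\le1/k$ for $j\ge j_k$. Set $u_j=\phi_k$ for
$j_k\le j<j_{k+1}$, and $u_j=0$ for $j<j_1$.
\end{proof}

\subsection{Scaled kernels and energies}
From now on, $\rho$ satisfies (H0), (H1), (H3) and
\begin{equation}\label{eq:normal}
\supp\rho=\overline{B_1},\qquad\int_{\Rn}\rho\,dz=n .
\end{equation}
Then $Q_\rho$ is a probability density supported in $\overline{B_1}$. The profile
of $\rho$ satisfies
\begin{align}
-g'(r)&\ge\nu\,g(r)/r
  &&\text{for a.e.\ }r\in(0,\eps),\label{eq:g1}\\
r^{1+\sigma}g(r)&\le C\,t^{1+\sigma}g(t)
  &&\text{for }0<t<\eps\text{ and }r\ge t.\label{eq:g2}
\end{align}
Indeed, \eqref{eq:g1} follows by differentiating $r^\nu g(r)$. For $r<\eps$,
\eqref{eq:g2} is (H3). The case $r\ge\eps$ reduces to this one, because $g$ is
decreasing and vanishes on $(1,\infty)$, so that
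$r^{1+\sigma}g(r)\le g(\eps)\le
\eps^{-1-\sigma}\lim_{\ell\uparrow\eps}\ell^{1+\sigma}g(\ell)$.

For $\rho_\delta=c_\delta\rho(\cdot/\delta)$, with $c_\delta>0$ specified below,
we write $H^{\rho,p,\delta}_0(\Omega)=H^{\rho_\delta,p}_0(\Omega)$ and define on
$L^p(\Rn;\R^m)$
\begin{equation}\label{eq:F}
\Fcal_\delta(u):=
\begin{cases}
\displaystyle\int_{\Omega_\delta}f(x,D_{\rho_\delta}u)\,dx
  &\text{if }u\in H^{\rho,p,\delta}_0(\Omega;\R^m),\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
For $u\in H^{\rho,p,\delta}_0(\Omega;\R^m)$, the gradient $D_{\rho_\delta}u$
vanishes a.e.\ outside $\Omega_\delta$, since this holds for test functions.

\section{The local limit $\delta\to0$}\label{sec:zero}

In this section, $\delta\in(0,1]$ and $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$.

\subsection{Convergence of the gradients}
The functions $Q_{\rho_\delta}=\delta^{-n}Q_\rho(\cdot/\delta)$ form an
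approximate identity. By \eqref{eq:Q}, we have for all $\phi\in C_c^\infty(\Rn)$
and $q\in(1,\infty)$ that
\begin{equation}\label{eq:conv0}
D_{\rho_\delta}\phi=Q_{\rho_\delta}*\nabla\phi\to\nabla\phi
\qquad\text{in $L^q$ as }\delta\to0 .
\end{equation}

\subsection{Uniform compactness for $\delta\in(0,1]$}
Increments shorter than the horizon are controlled by \eqref{eq:twopoint}, and
longer ones by comparison with the Sobolev function $Q_{\rho_\delta}*u$.

\begin{proposition}[Translation estimate for small horizons]\label{prop:zero}
There is a constant $C=C(\rho,n,\Omega)$ such that, for all $\delta\in(0,1]$ and
$u\in H^{\rho,p,\delta}_0(\Omega)$,
\[
\norm{u}_p+\sup_{h\ne0}|h|^{-\sigma}\norm{\Delta_hu}_p
\le C\norm{D_{\rho_\delta}u}_p .
\]
\end{proposition}

\begin{proof}
Since $g(\eps)>0$, taking $r=\eps$ in \eqref{eq:g2} gives
$g(t)\ge ct^{-1-\sigma}$ on $(0,\eps)$. By \eqref{eq:g1}, the kernel $\rho$
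satisfies \eqref{eq:K} with $r_0=\eps$.

Let $\phi\in C_c^\infty(\Rn)$. The function $\psi=\phi(\delta\,\cdot)$ satisfies
$Q_\rho*\psi=(Q_{\rho_\delta}*\phi)(\delta\,\cdot)$ and
$D_\rho\psi=\delta\,(D_{\rho_\delta}\phi)(\delta\,\cdot)$. We apply to $\psi$ both
Proposition~\ref{prop:avg} with $\mu=Q_\rho$ and $r=R=1$, and
\eqref{eq:twopoint} with increment $h/\delta$ and $R=1$. After a change of
variables, this gives
\begin{align}
\norm{\phi}_p&\le\norm{Q_{\rho_\delta}*\phi}_p
  +C\delta\norm{D_{\rho_\delta}\phi}_p,\label{eq:long}\\
\norm{\Delta_h\phi}_p&\le\tfrac12\norm{\Delta_{2h}\phi}_p
  +C\delta^{1-\sigma}|h|^\sigma\norm{D_{\rho_\delta}\phi}_p
  \qquad\text{for }|h|\le\delta.\label{eq:short}
\end{align}
For $\delta\le|h|\le\diam\Omega$, we use \eqref{eq:long} for $\Delta_h\phi$. Since
$\nabla(Q_{\rho_\delta}*\phi)=D_{\rho_\delta}\phi$, we obtain
\[
\norm{\Delta_h\phi}_p\le(|h|+2C\delta)\norm{D_{\rho_\delta}\phi}_p
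\le C|h|^\sigma\norm{D_{\rho_\delta}\phi}_p .
\]
Together with \eqref{eq:short}, this shows that every
$\phi\in C_c^\infty(\Omega)$ satisfies the assumption of Lemma~\ref{le:absorb}
with $K=C\norm{D_{\rho_\delta}\phi}_p$. The claim follows for test functions, and
by density for all $u$.
\end{proof}

\subsection{$\Gamma$-convergence as $\delta\to0$}
Let $\Fcal_0(u)=\int_\Omega f(x,\nabla u)\,dx$ for
$u\in W^{1,p}_0(\Omega;\R^m)$, and $\Fcal_0(u)=\infty$ for all other
$u\in L^p(\Rn;\R^m)$.

\begin{theorem}[Vanishing horizon]\label{th:zero}
Let $\rho$ satisfy \textup{(H0), (H1), (H3)} and \eqref{eq:normal}. Let
$f:\Omega_1\times\Rmn\to\R$ be a Carath\'eodory function with
\[
c|A|^p-C\le f(x,A)\le C(1+|A|^p)
\qquad\text{for a.e.\ }x\in\Omega_1\text{ and all }A,
\]
where $c,C>0$, and let $f(x,\cdot)$ be quasiconvex for a.e.\ $x\in\Omega$. Then
$(\Fcal_\delta)_{\delta\in(0,1]}$ is equi-coercive in $L^p(\Rn;\R^m)$, and
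\[
\Gamma(L^p)\text{-}\lim_{\delta\to0}\Fcal_\delta=\Fcal_0 .
\]
\end{theorem}

\begin{proof}
\textit{Equi-coercivity:} If $\Fcal_\delta(u)\le t$, then
$c\norm{D_{\rho_\delta}u}_p^p\le t+C|\Omega_1|$. The claim follows from
Proposition~\ref{prop:zero} and (F2).
\smallskip

For the rest of the proof, let $\delta_j\to0$ and $D_j=D_{\rho_{\delta_j}}$. By
\eqref{eq:conv0}, Lemma~\ref{le:limit} applies with $D=\nabla$. Note also that
$|\Omega_{\delta_j}\setminus\Omega|\to|\partial\Omega|=0$.
\smallskip

\textit{Liminf-inequality:} Let $u_j\to u$ in $L^p$. Passing to a subsequence, we
may assume that the numbers $\Fcal_{\delta_j}(u_j)$ are finite and converge to a
finite limit. By (F3) and the definition of $H_0^{\rho,p,\delta_j}$, we can
replace $u_j$ by an element of $C_c^\infty(\Omega;\R^m)$, changing $u_j$ by at
most $1/j$ in $L^p$ and its energy by at most $1/j$. The lower bound on $f$ makes
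$(D_ju_j)_j$ bounded in $L^p$. Lemma~\ref{le:limit}\,$(i)$ then gives
$u\in W^{1,p}_0(\Omega;\R^m)$ and
\[
\lim_{j\to\infty}\Fcal_{\delta_j}(u_j)
\ge\liminf_{j\to\infty}\Bigl(\int_\Omega f(x,D_ju_j)\,dx
   -C|\Omega_{\delta_j}\setminus\Omega|\Bigr)\ge\Fcal_0(u).
\]

\textit{Recovery sequence:} For $u\in W^{1,p}_0(\Omega;\R^m)$, take $(u_j)_j$ from
Lemma~\ref{le:limit}\,$(ii)$. By (F3), $f(\cdot,D_ju_j)\to f(\cdot,\nabla u)$ in
$L^1(\Omega_1)$, and hence $\Fcal_{\delta_j}(u_j)\to\Fcal_0(u)$.
\end{proof}

\section{The fractional limit $\delta\to\infty$}\label{sec:infty}

In this section, $\delta>1/\eps$ and
$\rho_\delta=\overline\rho(1/\delta)^{-1}\rho(\cdot/\delta)$. As in \cite{CKS}, we
assume in addition (H4) and that
\begin{equation}\label{eq:pointwise}
\rho_\infty(z):=\lim_{\delta\to\infty}\rho_\delta(z)
\quad\text{exists for every }z\ne0 .
\end{equation}
The profile of $\rho_\delta$ is $g_\delta(r)=g(r/\delta)/g(1/\delta)$. By
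\eqref{eq:g2} and (H4),
\begin{equation}\label{eq:bounds}
cr^{-1-\sigma}\le g_\delta(r)\le Cr^{-1-\gamma}\quad\text{for }r\le1,
\qquad g_\delta(r)\le Cr^{-1-\sigma}\quad\text{for }r\ge1,
\end{equation}
with constants independent of $\delta$.

\subsection{Convergence of the gradients}
The limit kernel is identified as in \cite[Lemma~4.2]{CKS}, by the classical
argument for regularly varying functions, cf.~\cite[Section~1.4]{BGT}.

\begin{lemma}[The limit is a Riesz gradient]\label{le:riesz}
There is an $s_\infty\in[\sigma,\gamma]$ with $\rho_\infty=\rho^{s_\infty}$.
Moreover, $D_{\rho_\delta}\phi\to D^{s_\infty}\phi$ in $L^q$ as $\delta\to\infty$
for all $\phi\in C_c^\infty(\Rn)$ and $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
The limit $g_\infty$ of the profiles is finite and decreasing, with
$g_\infty(1)=1$. For $r,t>0$ and large $\delta$ we have
$g_\delta(rt)=g_\delta(r)\,g_{\delta/r}(t)$, so $g_\infty$ is multiplicative and
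therefore positive. The function $x\mapsto\log g_\infty(e^x)$ is additive and
monotone, hence linear. Thus $g_\infty(r)=r^{-1-s_\infty}$ for some
$s_\infty\in\R$, and \eqref{eq:bounds} for small $r$ forces
$s_\infty\in[\sigma,\gamma]$. Finally,
\[
\int_{\Rn}|\rho_\delta-\rho_\infty|\min\{1,|z|^{-1}\}\,dz
=n|B_1|\int_0^\infty|g_\delta-g_\infty|\min\{r,1\}\,dr\to0
\]
by dominated convergence, since the last integrand is at most
$C\min\{r^{-\gamma},r^{-1-\sigma}\}$. Now use \eqref{eq:mink}.
\end{proof}

\subsection{Uniform compactness for $\delta\in(1/\eps,\infty)$}
Here the averaging inequality applies to the scaled kernels directly.

\begin{proposition}[Translation estimate for large horizons]\label{prop:infty}
There is a constant $C=C(\rho,n,\Omega)$ such that, for all $\delta>1/\eps$ and
$u\in H^{\rho,p,\delta}_0(\Omega)$,
\[
\norm{u}_p+\sup_{h\ne0}|h|^{-\sigma}\norm{\Delta_hu}_p
\le C\norm{D_{\rho_\delta}u}_p .
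\]
\end{proposition}

\begin{proof}
The profile $g_\delta$ is decreasing. By \eqref{eq:g1} and \eqref{eq:bounds},
\[
-g_\delta'(r)\ge\nu\,g_\delta(r)/r\ge\nu c\,r^{-2-\sigma}
\qquad\text{for a.e.\ }r\in(0,1).
\]
So $\rho_\delta$ satisfies \eqref{eq:K} with $r_0=1$ and $\kappa=\nu c$. Hence
\eqref{eq:twopoint} holds for $\rho_\delta$ with $R=\diam\Omega$ and a constant
independent of $\delta$. We conclude by Lemma~\ref{le:absorb} and density.
\end{proof}

\subsection{$\Gamma$-convergence as $\delta\to\infty$}
Let $\Fcal_\infty(u)=\int_{\Rn}f(x,D^{s_\infty}u)\,dx$ for
$u\in H^{s_\infty,p}_0(\Omega;\R^m)$, and $\Fcal_\infty(u)=\infty$ for all other
$u\in L^p(\Rn;\R^m)$.

\begin{theorem}[Diverging horizon]\label{th:infty}
Let $\rho$ satisfy \textup{(H0), (H1), (H3), (H4)}, \eqref{eq:normal} and
\eqref{eq:pointwise}. Let $f:\Rn\times\Rmn\to\R$ be a Carath\'eodory function
with
\[
c|A|^p-a(x)\le f(x,A)\le a(x)+C|A|^p
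\qquad\text{for a.e.\ }x\in\Rn\text{ and all }A,
\]
where $c,C>0$ and $a\in L^1(\Rn)$, and let $f(x,\cdot)$ be quasiconvex for a.e.\
$x\in\Omega$. Then $(\Fcal_\delta)_{\delta>1/\eps}$ is equi-coercive in
$L^p(\Rn;\R^m)$, and
\[
\Gamma(L^p)\text{-}\lim_{\delta\to\infty}\Fcal_\delta=\Fcal_\infty .
\]
\end{theorem}

\begin{proof}
\textit{Equi-coercivity:} If $\Fcal_\delta(u)\le t$, then
$c\norm{D_{\rho_\delta}u}_p^p\le t+\norm{a}_1$. The claim follows from
Proposition~\ref{prop:infty} and (F2).
\smallskip

Now let $\delta_j\to\infty$ and $D_j=D_{\rho_{\delta_j}}$. By
Lemma~\ref{le:riesz}, we can use Lemma~\ref{le:limit} with $D=D^{s_\infty}$, for
which $X_D=H^{s_\infty,p}_0(\Omega;\R^m)$. Note that
$\one_{\Omega_{\delta_j}}\to1$ pointwise.
\smallskip

\textit{Liminf-inequality:} Let $u_j\to u$ in $L^p$. As in the proof of
Theorem~\ref{th:zero}, we may assume that $u_j\in C_c^\infty(\Omega;\R^m)$ and
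that the energies converge to a finite limit, so that $(D_ju_j)_j$ is bounded in
$L^p$. Lemma~\ref{le:limit}\,$(i)$ gives $u\in H^{s_\infty,p}_0(\Omega;\R^m)$,
$D_ju_j\weakto D^{s_\infty}u$ in $L^p$, and
\begin{equation}\label{eq:inside}
\liminf_{j\to\infty}\int_\Omega f(x,D_ju_j)\,dx
\ge\int_\Omega f(x,D^{s_\infty}u)\,dx .
\end{equation}
For fixed $x\notin\overline\Omega$, we have
\[
D_ju_j(x)=\int_\Omega u_j(y)\otimes\frac{y-x}{|y-x|^2}\,
\rho_{\delta_j}(y-x)\,dy .
\]
The functions $\rho_{\delta_j}(\cdot-x)$ converge pointwise on $\Omega$ and are
uniformly bounded there by \eqref{eq:bounds}, while $u_j\to u$ in
$L^1(\Omega;\R^m)$. Hence $D_ju_j(x)$ converges. Weak and pointwise limits agree
a.e.\ and $|\partial\Omega|=0$, so $D_ju_j\to D^{s_\infty}u$ a.e.\ in $\Omega^c$.
Fatou's lemma, with the integrable lower bound $-|a|$, yields
\[
\liminf_{j\to\infty}\int_{\Omega^c}\one_{\Omega_{\delta_j}}f(x,D_ju_j)\,dx
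\ge\int_{\Omega^c}f(x,D^{s_\infty}u)\,dx .
\]
Adding \eqref{eq:inside} gives $\lim_j\Fcal_{\delta_j}(u_j)\ge\Fcal_\infty(u)$.
\smallskip

\textit{Recovery sequence:} For $u\in H^{s_\infty,p}_0(\Omega;\R^m)$, take
$(u_j)_j$ from Lemma~\ref{le:limit}\,$(ii)$. By (F3),
$f(\cdot,D_ju_j)\to f(\cdot,D^{s_\infty}u)$ in $L^1(\Rn)$, and hence
$\Fcal_{\delta_j}(u_j)\to\Fcal_\infty(u)$.
\end{proof}

\begin{remark}
a) The last liminf argument also works for a constant sequence
$\delta_j=\delta$ and $D=D_{\rho_\delta}$, in the setting of either theorem. It
shows that $\Fcal_\delta$ is lower semicontinuous in $L^p$. Being coercive,
$\Fcal_\delta$ has a minimizer. By the two theorems, minimizers converge along
subsequences to minimizers of $\Fcal_0$ and $\Fcal_\infty$, respectively.
\smallskip

b) The multiplier method gives the intermediate estimate
$\norm{u}_{H^{\sigma,p}(\Rn)}\le C\norm{D_{\rho_\delta}u}_p$, see
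\cite[Corollary~3.4 and Proposition~4.7]{CKS}. This is finer than
Propositions~\ref{prop:zero} and~\ref{prop:infty}. It is not part of the two
theorems, and we do not reprove it. On the other hand, our constants do not
depend on $p$, and for test functions the proofs of both propositions remain
valid when $p=1$ or $p=\infty$.
\end{remark}

\begin{example}[Sharp truncation]
Let $\rho$ be the multiple of $\one_{\overline{B_1}}\,\rho^s$ that satisfies
\eqref{eq:normal}. Its profile is a multiple of $r^{-1-s}\one_{(0,1]}(r)$, so
(H0), (H1), (H3) and (H4) hold with $\eps=\nu=1$ and $\sigma=\gamma=s$, and
\eqref{eq:pointwise} holds with $\rho_\infty=\rho^s$. Both theorems therefore
apply for every $p\in(1,\infty)$. This kernel violates (H2), and
\cite[Remark~3.5]{CKS} covers its uniform compactness for small horizons only
when $p=2$.
\end{example}

\end{document}
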